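\documentclass[11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{mathptmx,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title[Bounded composition operators and global linearization]{Bounded composition operators on quasi-Banach spaces of entire functions and global linearization in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B33, Secondary 32H50, 37F50}
\keywords{Composition operators, Koopman operators, Siegel points, Global linearization}

\begin{abstract}
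In this paper, we prove a rigidity theorem for composition operators in two variables that requires no symmetry of the function space.
Let $V$ be any quasi-Banach space continuously included in the entire functions on $\C^2$ and containing two analytically independent functions.
If an automorphism of $\C^2$ with a Diophantine periodic point induces a bounded composition operator on $V$, then it is linear in suitable global holomorphic coordinates.
When the multipliers have modulus one, the same holds for arbitrary entire maps.
Consequently, an entire self-map of $\C^2$ with a Diophantine Siegel point is either globally linearizable or has exponentially growing iterates.
Examples show that the arithmetic condition cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}
In this paper, we study the entire maps $f\colon\C^2\to\C^2$ whose composition operator $C_fh:=h\circ f$ is bounded on some quasi-Banach space $V$ of entire functions.
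Throughout, the inclusion of $V$ in the space $\mathcal{A}(\C^2)$ of entire functions is assumed to be continuous.

On many concrete spaces, boundedness of $C_f$ forces $f$ to be affine \cite{CMS,SS,IIS}.
Ishikawa \cite[Theorem 1.2]{Is23} explained this in one variable: it is true as soon as $V$ contains a nonconstant function.
In several variables, his general method shows that periodic points have no expanding multiplier, provided $V$ has enough jets there.
To deduce a statement about $f$ on the whole space, he assumes that $V$ also has many affine symmetries.
This gives affineness for polynomial automorphisms of $\C^2$ when the linear parts of the symmetries span all matrices \cite[Theorem 1.3]{Is23}.
It gives affineness for entire maps of $\C^d$ when all the maps $aU$, with $0<a<1$ and $U\in{\rm SU}(d)$, act boundedly up to weights \cite{Is26}.

We ask what remains of the one-variable theorem in $\C^2$ if nothing is assumed about symmetries or jets.
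The problem is then invariant under ${\rm Aut}(\C^2)$, so the strongest possible conclusion is that $f$ is affine after a global holomorphic change of coordinates.

To state the results, we need two notions.
We call $V$ {\em nondegenerate} if it contains $h_1,h_2$ with ${\rm d}h_1\wedge{\rm d}h_2\not\equiv0$.
This is the two-variable counterpart of containing a nonconstant function.
A pair $\lambda=(\lambda_1,\lambda_2)\in(\C^*)^2$ is {\em Diophantine} if there are $\gamma>0$ and $\tau\ge1$ with
\begin{equation}\label{dioph}
|\lambda^\beta-1|\ge\gamma|\beta|^{-\tau}\qquad(\beta\in\Z^2\setminus\{0\}).
\end{equation}
Almost every pair is Diophantine, both in $(\C^*)^2$ and in the unit torus.
So is every multiplicatively independent pair of algebraic numbers \cite[Chapter 3]{Ba}.
A point $p$ with $f^k(p)=p$ is Diophantine if its {\em multipliers}, the eigenvalues of ${\rm d}f^k_p$, form a Diophantine pair.

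\begin{theorem}\label{main}
Let $f\colon\C^2\to\C^2$ be an entire map having a Diophantine periodic point with multipliers $\lambda_1,\lambda_2$.
Suppose that $f$ is an automorphism, or that $|\lambda_1|=|\lambda_2|=1$.
Then the following conditions are equivalent:
\begin{enumerate}
\item $C_f$ is bounded on some nondegenerate quasi-Banach space $V\subset\mathcal{A}(\C^2)$;
\item there is $\Psi\in{\rm Aut}(\C^2)$ such that $\Psi^{-1}\circ f\circ\Psi$ is linear.
\end{enumerate}
\end{theorem}

The map may be transcendental, and in the case $|\lambda_1|=|\lambda_2|=1$ its invertibility is part of the conclusion.
That case is the main one.
It gives a dichotomy in holomorphic dynamics in which no function space appears.

\begin{theorem}\label{dyn}
Let $f\colon\C^2\to\C^2$ be an entire map with a Diophantine fixed point whose multipliers have modulus one.
Then either $f$ is conjugate to its linear part by an automorphism of $\C^2$, or
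\[
\lim_{r\to\infty}\ \limsup_{n\to\infty}\frac1n\log\sup_{|z|<r}|f^n(z)|=+\infty .
\]
\end{theorem}

Thus Siegel's local linearization becomes global as soon as the iterates grow subexponentially on compact sets.
This can be viewed as a nonlinear relative of Avila's theorem that a one-frequency ${\rm SL}_2(\R)$ cocycle with subexponential growth on a complex strip is almost reducible \cite{Av}.
Here, however, no invariant fibration or rotation is given away from the fixed point.

For the maps not covered by Theorem \ref{main}, conjugacy can fail (Section \ref{sec:ex}), but the eigenfunctions are still global.
Near a Diophantine fixed point there are coordinates $\sigma=(\sigma_1,\sigma_2)$ with $\sigma_j\circ f=\lambda_j\sigma_j$, by Siegel's theorem in several variables (see \cite{Po}).

\begin{theorem}\label{eigen}
Let $f\colon\C^2\to\C^2$ be any entire map with a Diophantine fixed point, and let $C_f$ be bounded on a nondegenerate quasi-Banach space $V$.
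If $\sigma^\alpha$ has a nonzero coefficient in the local expansion of some element of $V$, then $\sigma^\alpha$ extends to an entire function.
\end{theorem}

We outline the proof in the main case.
Averages of $N$ iterates of a function in $V$ approximate an eigenfunction near the fixed point with error $\exp(-N^c)$, for some $c<1$.
Away from the fixed point they are only known to have size $e^{o(N)}$, which is too large for the convergence to propagate.
We show that the bound $e^{o(N)}$ improves itself to $\exp((\log N)^C)$.
To do so, we use $L^2$ estimates to encode the growth of the iterates in an auxiliary entire function, and we examine its non-negligible Taylor exponents in the coordinates $\sigma$.
If they lie on an algebraic curve of low degree, they are few, and the long orbit is determined by a short one.
Otherwise, a short orbit generates all jets of high order at some point.
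We can then take roots and construct a smaller auxiliary function.
This descent must stop.

Several ingredients are adaptations of known ideas.
The encoding follows Demailly's approximation of plurisubharmonic functions \cite{De1}, and taking roots of functions with high jets comes from his work on Seshadri constants \cite{De2}.
The proof of Lemma \ref{jets} is modeled on the large deviation estimates and the avalanche principle of Bourgain, Goldstein, and Schlag \cite{BG,GS}.

Section \ref{sec:growth} proves the growth estimate.
Section \ref{sec:ex} gives examples of spaces and maps that test the hypotheses.
Section \ref{sec:plane} contains the proofs of the three theorems and describes what they leave open.

\section*{Basic notation}
We write $B(x,r)$ for the open ball in $\C^2$, and put $B_r:=B(0,r)$.
The closed bidisc of radius $r$ is $\Delta_r$, and the unit torus is $\T^2$.
For $\beta\in\Z^2$ we put $|\beta|:=|\beta_1|+|\beta_2|$.
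The Jacobian determinant of $F$ is $\Jac F$, and $J_n:=\Jac f^n$.
For a polynomial $q$ in one variable, $\|q\|_1$ is the sum of the absolute values of its coefficients.
We abbreviate plurisubharmonic to psh.
By the three circles theorem we mean the convexity of $\log\sup_{B_r}|\eta|$ in $\log r$, for entire $\eta$.

A Diophantine fixed point is always placed at $0$.
We put $\Lambda:={\rm diag}(\lambda_1,\lambda_2)$ and $\Psi:=\sigma^{-1}$, so that $f\circ\Psi=\Psi\circ\Lambda$ near $0$.
After rescaling $\sigma$, the map $\Psi$ is biholomorphic from a neighborhood of $\Delta_3$ onto an open subset of $B_{1/2}$.

\section{Boundedness of composition operators and the growth of iterates}\label{sec:growth}
If $C_f$ is bounded on a nondegenerate space $V$, then there are an entire map $h=(h_1,h_2)$ and a number $M\ge1$ such that
\begin{equation}\label{G}
\Jac h\not\equiv0,\qquad \sup_{B_r}|h\circ f^n|\le C_rM^n\quad(r>0,\ n\ge0).
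\end{equation}
Indeed, we can take $h_1,h_2\in V$ and $M=\max(1,\|C_f\|)$.
This is the only property of $V$ that we use.

In this section we assume \eqref{dioph}, \eqref{G}, and $|\lambda_1|=|\lambda_2|=1$.
For real $n\ge0$, define
\[
\varphi:=1+\tfrac12\log(1+|h|^2),\qquad g_r(n):=\max_{0\le j\le n}\ \sup_{B_r}\varphi\circ f^j .
\]
The set $K:=\Psi(\Delta_2)$ satisfies $f(K)=K$.
On $K$, the numbers $|J_n|$ are bounded above and below by positive constants independent of $n$.
The maps $h\circ f^n$ are uniformly bounded near $0$, and $M$ does not depend on $r$.
Hence the three circles theorem, with outer radius tending to infinity, gives
\begin{equation}\label{subexp}
g_r(n)=o(n)\qquad\text{for every }r.
\end{equation}
Our goal is the following improvement.

\begin{theorem}\label{polylog}
For every $r$ there is $C$ such that $g_r(n)\le C(\log n)^C$ for all $n\ge3$.
\end{theorem}

We will obtain it by iterating one inequality.

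\begin{proposition}\label{key}
Put $L:=2000\tau$.
For every $R\ge2$ there is $\kappa_0>0$ with the following property.
If $2\le r\le R$, $0<\kappa<\kappa_0$, and the positive integer $N$ satisfies $g_r(2N)\le\kappa^LN$, then
\[
g_{r-\kappa}(N)\le g_r(\kappa N)+5\kappa\,g_r(2N).
\]
\end{proposition}

Below, $C$ and $c$ are positive constants that may depend on $f,h,\Psi,\gamma,\tau,R$, but not on $r,\kappa,N$.

\subsection{Small divisors and jets along a rotation}
The first lemma uses only \eqref{dioph}, and holds for multipliers of any modulus.

\begin{lemma}\label{div}
Let $A\subset\{\beta\in\Z^2:0<|\beta|\le k\}$.
Suppose that, for every $Q>0$, each $Q$-separated subset of $A$ has at most $E(k/Q+1)$ elements.
Then, for $0<\rho\le1/2$,
\[
\sum_{\beta\in A,\ |\lambda^\beta-1|\le\rho}\log\frac2{|\lambda^\beta-1|}\le CEk\rho^{1/(2\tau)} .
\]
The hypothesis holds with $E=C\mu^2$ if a nonzero real polynomial of degree at most $\mu$ vanishes on $A$.
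\end{lemma}

\begin{proof}
For $t\le1/2$, let $n(t)$ count the $\beta\in A$ with $|\lambda^\beta-1|\le t$.
Two such exponents satisfy $|\lambda^{\beta-\beta'}-1|\le4t$, so they are $(\gamma/4t)^{1/\tau}$-separated.
Also, $n(t)=0$ unless $t\ge\gamma k^{-\tau}$.
Hence $n(t)\le CEkt^{1/\tau}$.
The sum equals $n(\rho)\log(2/\rho)+\int_0^\rho n(t)\,{\rm d}t/t$, which gives the estimate.

For the last assertion, cover $[-k,k]^2$ by a square grid of mesh $Q/3$ with no line contained in the zero set.
Each of the $O(k/Q+1)$ grid lines meets the zero set in at most $\mu$ points.
If a cell meets the zero set but its boundary does not, then it contains a connected component of the zero set.
There are at most $\mu(2\mu-1)$ components \cite{Mi}.
Thus at most $C\mu^2(k/Q+1)$ cells meet $A$, and each contains at most one point of a $Q$-separated set.
\end{proof}

Write $\lambda_j=e^{i\omega_j}$.
We will use the standard fact that
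\begin{equation}\label{dense}
\{x+j\omega:0\le j\le C\delta^{-\tau-2}\}\ \text{ is $\delta$-dense in }(\R/2\pi\Z)^2\text{ for all $x$ and }0<\delta<1.
\end{equation}
To see this, expand a bump function of width $\delta$ and mean one in a Fourier series.
By \eqref{dioph}, its average over $n$ consecutive points of an orbit is $1+O(\delta^{-\tau-2}/n)$.

Put $c_1:=1/(20\tau)$ and $c_2:=1/(100\tau)$.
The point of the next lemma is that the orbit may be far too short to separate the individual Taylor terms.

\begin{lemma}\label{jets}
Fix $C_0$, and let $N$ be sufficiently large.
Let $N^{c_1}\le b\le N$, and let $1\le\mu\le N^{c_2}$ be an integer.
Let $u=\sum u_\alpha\zeta^\alpha$ be holomorphic near $\Delta_3$, with $|u|\le C_0$ on $\Delta_3$.
Suppose that no nonzero real polynomial of degree at most $\mu$ vanishes on
\[
S:=\{\alpha:|u_\alpha|\ge e^{-b}\}.
\]
Then there is $\zeta_0\in\T^2$ with the following property.
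For every $p$ holomorphic near $\Delta_3$, with $|p|\le C_0$ on $\Delta_3$, there are $a_j\in\C$ such that
\[
\sum_{0\le j\le\sqrt N}a_j\,u(\Lambda^j\zeta)=p(\zeta)+O(|\zeta-\zeta_0|^{\mu+1}),\qquad\sum_j|a_j|\le e^{4b}.
\]
\end{lemma}

\begin{proof}
Let $D:=(\mu+1)(\mu+2)/2\le3N^{2c_2}$.
Let $v(x)\in\C^D$ be the column of all derivatives of order at most $\mu$ of $u(e^{ix_1},e^{ix_2})$.
By Cauchy's estimates, $S\subset\{|\alpha|\le b\}$, and $|v|\le e^b$ on the strip $|{\rm Im}\,x_j|\le1/2$.
We use the probability Haar measure on the real torus.

{\em Step 1: a long orbit spans.}
There are $D$ points of $S$ for which the integer matrix $(\alpha^\beta)_{\alpha,\,|\beta|\le\mu}$ is invertible.
Its determinant has modulus at least one, so its least singular value is at least $(Db^\mu)^{-D}\ge e^{-b/2}$.
For a unit vector $P\in\C^D$, Parseval's identity therefore gives $\int|P^*v|^2\ge e^{-3b}$.

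Let $m_0\ge e^{-3b/2}$ be the maximum of $|P^*v|$ on the real torus.
By the three lines theorem, $|P^*v|\le e^5m_0$ for $|{\rm Im}\,x_j|\le1/b$.
So the gradient of $P^*v$ on the real torus is at most $Cbm_0$.
Put $t:=\lceil N^{\tau+3}\rceil$.
By \eqref{dense},
\begin{equation}\label{long}
\max_{0\le j\le t}|P^*v(x+j\omega)|^2\ge\tfrac14e^{-3b}\qquad\text{for every real }x.
\end{equation}

{\em Step 2: the eigenvalues of a Gram matrix are almost constant.}
Put $\varepsilon:=7b/\sqrt N$ and
\[
A(x):=e^{-10b}I+\sum_{j\ge0}e^{-2\varepsilon j}\,v(x+j\omega)v(x+j\omega)^* .
\]
On the strip, we have
\begin{equation}\label{shift}
e^{-10b}I\le A(x)\le e^{3b}I,\qquad A(x+\omega)\le e^{2\varepsilon}A(x).
\end{equation}
Let $w_i(x)$ be the logarithm of the product of the $i$ largest eigenvalues of $A(x)$.
We can write $A=FF^*$ with $F(x)\colon\ell^2\to\C^D$ holomorphic in $x$.
Then $w_i=2\log\|\wedge^iF\|$ is continuous and psh, and $|w_i|\le10Db$.

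Let $m_i$ be the maximum of $w_i$ on the real torus, attained at $x^{(i)}$.
Put $\delta:=N^{-1/(4\tau+8)}$.
The three lines theorem gives $w_i\le m_i+CDb\delta$ for $|{\rm Im}\,x_j|\le4\delta$.
We recall Cartan's estimate \cite[Lecture 11]{Le}: if $w\le0$ is subharmonic on $\{|z|<4\}$ and $w(0)\ge-1$, then $\{x\in[-1,1]:w(x)<-T\}$ has length at most $Ce^{-cT}$.
Apply it successively in the two variables, with $T=(\log N)^2$.
It follows that $w_i\ge m_i-CDb\delta(\log N)^4$ on the real square of side $2\delta$ centered at $x^{(i)}$, outside a set of measure $Ce^{-c(\log N)^2}$.

By \eqref{dense}, every orbit enters this square within $CN^{1/4}$ steps.
By \eqref{shift}, $w_i(x)\ge w_i(x+j\omega)-2D\varepsilon j$.
Hence
\begin{equation}\label{ldt}
m_i-\Gamma\le w_i(x)\le m_i\quad(1\le i\le D),\qquad \Gamma:=CDb\delta(\log N)^4,
\end{equation}
outside a set of measure $CDN^{1/4}e^{-c(\log N)^2}<1/(t+1)$.
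We fix a real $x$ such that \eqref{ldt} holds at $x+j\omega$ for all $0\le j\le t$.

{\em Step 3: a short orbit spans.}
Write $A(x+j\omega)=U_j^*\Sigma_j^2U_j$, where $U_j$ is unitary and $\Sigma_j$ is positive diagonal with non-increasing entries.
By \eqref{ldt}, $e^{-\Gamma}\Sigma_0\le\Sigma_j\le e^\Gamma\Sigma_0$.
With \eqref{shift}, this gives
\[
\|\Sigma_0U_{j+1}U_j^*\Sigma_0^{-1}\|\le e^{2\Gamma+\varepsilon}\qquad(0\le j<t).
\]
Our choice of $c_1,c_2,\delta$ ensures that $D(2\Gamma+\varepsilon+\log(tD^2))=o(b)$.
So the matrix inequality of Lemma \ref{matrix} below yields $A(x+j\omega)\le e^bA(x)$ for $0\le j\le t$.
By \eqref{long}, $A(x)\ge\frac14e^{-4b}I$.
The terms with $j>\sqrt N$ contribute at most $e^{-11b}I$ to $A(x)$.
Therefore
\[
\sum_{0\le j\le\sqrt N}v(x+j\omega)v(x+j\omega)^*\ge e^{-5b}I .
\]
Every $y\in\C^D$ is thus a combination of these vectors $v(x+j\omega)$ with $\sum|a_j|\le e^{3b}|y|$.
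Take for $y$ the derivatives of $p(e^{ix_1},e^{ix_2})$ at $x$, which satisfy $|y|\le e^b$, and put $\zeta_0:=(e^{ix_1},e^{ix_2})$.
\end{proof}

\subsection{Entire functions with bounds along an orbit}
Until the end of the proof of Proposition \ref{key}, we fix $r,\kappa,N$ as in its statement, take $\kappa_0$ sufficiently small, and put $g:=g_r(2N)$.
Since $1\le g\le\kappa^LN$, we have $N\ge\kappa^{-L}$. In particular $N$ is large.
The letter $r'$ denotes a radius in $[r-\kappa/4,r]$.

We use the following three facts.
\begin{enumerate}
\item[(a)] Let $v\le0$ be psh on $B_\rho$, where $3/2\le\rho\le R$, and let $x_1\in K$. Then $\int_{B_\rho}|v|\le C|v(x_1)|$.
Indeed, the mean of $v$ on $B_\rho$ is at least its mean on $B_{1/2}$, and $B_{1/2}\subset B(x_1,1)\subset B_\rho$.
\item[(b)] (H\"ormander \cite{Ho}; see \cite{Bl} for this form.)
Let $\Phi\not\equiv-\infty$ be psh on $\C^2$, and let $\vartheta$ be a smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form.
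Suppose $i\bar\vartheta\wedge\vartheta\le H\,i\partial\bar\partial(2\Phi)$ with $H\ge0$ bounded.
Then $\bar\partial u=\vartheta$ has a solution with $\int|u|^2e^{-2\Phi}\le\int He^{-2\Phi}$.
\item[(c)] (Ohsawa--Takegoshi \cite{OT}.)
If $\Phi$ is psh on $B(x,\rho)$ and $\Phi(x)>-\infty$, there is a holomorphic $u$ on this ball with $|u(x)|=e^{\Phi(x)}$ and $\int|u|^2e^{-2\Phi}\le C\rho^4$.
\end{enumerate}

For $j\le2N$, put $H_j:=h\circ f^j$ and $\ell_j:=N+\log^+(1/|\Jac H_j|)$.
We have $|H_j|\le e^N$ on $B_r$.
So the first and second derivatives of $H_j$ have norm at most $e^{2N}$ on $B_{r-1/(2N)}$.
Also $\sup_K|\Jac H_j|\ge c$.
By (a),
\begin{equation}\label{ell}
\int_{B_{r-1/N}}\ell_j\le CN .
\end{equation}
If $x\in B_{r-1/N}$ and $\ell_j(x)\le l$, then $\|{\rm d}H_j(x)^{-1}\|\le e^{2l}$, and hence
\begin{equation}\label{inj}
|H_j(z)-H_j(z')|\ge\tfrac12e^{-2l}|z-z'|\qquad(z,z'\in B(x,e^{-5l})).
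\end{equation}
These estimates let us pass from integral bounds to pointwise bounds even when $f$ is not injective.

\begin{lemma}\label{point}
Let $j\le2N$ and $s\ge0$.
Let $\eta$ be entire and $\Phi\not\equiv-\infty$ be psh, with $\int_{\C^2}|\eta|^2e^{-2\Phi}\le1$ and $e^{\Phi\circ f^j}|J_j|^s\le1$ on $B_{r'}$.
Then $|\eta\circ f^j|\,|J_j|^{1+s}\le N^C$ on $B_{r'-2/N}$.
\end{lemma}

\begin{proof}
For $l\ge N$, put $E_l:=\{x\in B_{r'-1/N}:\ell_j(x)\le l\}$.
Suppose that $H_j$ takes the same value $y$ at distinct points $x_1,\dots,x_P\in E_l$.
By \eqref{inj}, the balls $B(x_i,e^{-5l}/2)$ are disjoint, and $|H_j-y|\ge e^{-7l}/4$ on their boundaries.
A Taylor polynomial $\widetilde H$ of degree at most $CNl$ approximates $H_j$ within $e^{-8l}$ on $B_{r-1/(2N)}$.
By Rouch\'e's theorem, $\widetilde H-y$ has an isolated zero in each ball.
B\'ezout's inequality gives $P\le(CNl)^2\le Cl^4$.
In particular, $f^j$ is at most $Cl^4$-to-one on $E_l$.

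Put $v:=\log|\eta\circ f^j|+(1+s)\log|J_j|$.
Changing variables gives $\int_{E_l}e^{2v}\le Cl^4$.
Summing over integers $l$, we get $\int_{B_{r'-1/N}}e^{2v}\ell_j^{-6}\le C$.
For $x\in B_{r'-2/N}$, let $\langle\cdot\rangle$ denote the mean over $B(x,1/N)$.
Since $v$ is psh, Jensen's inequality and \eqref{ell} give
\[
2v(x)\le\langle2v\rangle\le\log\langle e^{2v}\ell_j^{-6}\rangle+6\log\langle\ell_j\rangle\le C\log N.\qedhere
\]
\end{proof}

Each use of Lemma \ref{point} introduces a power of the Jacobian.
We therefore define, for entire $\eta$ and real $s\ge0$,
\[
\|\eta\|_{s,r',n'}:=\max_{0\le j\le n'}\ \sup_{B_{r'}}|\eta\circ f^j|\,|J_j|^s .
\]
The next lemma will be used twice: with $\mu=1$ to encode the growth of $\varphi$, and with $m=0$ to take $\mu$-th roots.

\begin{lemma}\label{L2}
Let $n\le n'\le2N$ and $x\in B_{r'-1/N}$.
Suppose that $f^n$ is injective on $B(x,e^{-2N^2})$, fix a branch of $\log J_n$ there, and write $w:=z-x$.
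Let $1\le\mu\le N$ be an integer, and let $s\ge0$, $4\le\nu\le8$, and $0\le b,m\le N$.
Suppose that $F_0,F_1,F_2$ are entire, that $\|F_i\|_{s,r',n'}\le e^{\mu b}$, and that $\widehat F_i:=(F_i\circ f^n)J_n^s$ satisfy
\[
\widehat F_0=1+O(|w|),\qquad\widehat F_i=w_i^\mu+O(|w|^{\mu+1})\quad(i=1,2).
\]
Put $s':=1+\nu s/\mu$.
Then, for each $q\in\{1,w_1,w_2\}$, there is an entire $\eta$ such that
\[
(\eta\circ f^n)J_n^{s'}=q+O(|w|^{1+\deg q})
\]
and, for all $j\le n'$,
\[
\sup_{B_{r'-2/N}}|\eta\circ f^j|\,|J_j|^{s'}\le N^C\exp\Big(\nu b+\frac mg\big(g_r(j)-\varphi(f^n(x))\big)\Big).
\]
\end{lemma}

\begin{proof}
Put $k:=\deg q$, $y:=f^n(x)$, $t:=e^{-N^4}$, and $\varepsilon:=N^{-4}$.
Define
\[
G_0:=\frac1\mu\log|F_0|,\qquad G:=\frac1{2\mu}\log(|F_1|^2+|F_2|^2),
\]
and consider the psh functions
\begin{align*}
\Phi&:=\frac mg\varphi+(2+k)G+(\nu-2-k-\varepsilon)G_0+\frac12\log(e^{2\varepsilon G}+e^{2\varepsilon G_0}),\\
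\Phi^+&:=\frac mg\varphi+\nu\max(G,G_0)+1\ \ge\ \Phi .
\end{align*}
We have $|\widehat F_i|\le e^{N^2}$ on $B(x,e^{-2N^2})$.
For $|w|<t$, Cauchy's estimates therefore give $|\widehat F_0-1|\le1/2$ and $|\widehat F_i-w_i^\mu|\le8^{-\mu}|w|^\mu$ for $i=1,2$.
On $Y:=f^n(B(x,t))$, the function $\psi:=G-G_0$ is thus psh, smooth away from $y$, and satisfies
\[
\big|\psi\circ f^n-\log|w|\big|\le\log8 .
\]
The function $(m/g)\varphi$ varies by at most one on $Y$.
Put $E:=e^{-2(m/g)\varphi(y)}$.
Up to absolute constant factors,
\begin{equation}\label{weight}
e^{-2\Phi\circ f^n}\asymp E\,|w|^{-4-2k}|J_n|^{2s'-2},\qquad
e^{-2\Phi^+\circ f^n}\asymp E\,|J_n|^{2s'-2}\qquad(|w|<t).
\end{equation}

Fix a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,-5]$ and to $0$ on $[-4,\infty)$.
On $Y$, define
\[
\eta_*:=\chi(\psi+N^4)\cdot(qJ_n^{-s'})\circ(f^n|_{B(x,t)})^{-1}.
\]
It has compact support in $Y$, and we extend it by zero.
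On the support of $\bar\partial\eta_*$ we have $|w|\asymp t$ and $-2\le\varepsilon\psi\le0$.
There,
\[
i\partial\bar\partial(2\Phi)\ge i\partial\bar\partial\log(1+e^{2\varepsilon\psi})\ge c\varepsilon^2\,i\partial\psi\wedge\bar\partial\psi .
\]
Apply (b) to $\vartheta=\bar\partial\eta_*$, and compute the integral in the coordinate $w$.
By \eqref{weight}, the powers of $|J_n|$ cancel.
We obtain $u$ with $\bar\partial u=\bar\partial\eta_*$ and
\[
\int|u|^2e^{-2\Phi}\le C\varepsilon^{-2}E\int_{|w|\asymp t}|w|^{-4}\le CN^8E .
\]
Near $y$ the function $u$ is holomorphic, and \eqref{weight} forces it to vanish to order at least $k+1$.
So $\eta:=\eta_*-u$ is entire and has the required jet.
Moreover, $\int|\eta|^2e^{-2\Phi^+}\le CN^8E$.
Finally, on $B_{r'}$ and for $j\le n'$,
\[
e^{\Phi^+\circ f^j}|J_j|^{s'-1}\le C\exp\Big(\nu b+\frac mg\,g_r(j)\Big).
\]
The estimate follows from Lemma \ref{point}, after adding a constant to $\Phi^+$ and rescaling $\eta$.
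\end{proof}

\subsection{The descent}
\begin{definition}
A {\em frame of cost $a$ on $(r',n')$} consists of entire functions $\eta_0,\eta_1,\eta_2$ and a number $s\in\{0\}\cup[1,2]$ such that
\[
\|\eta_i\|_{s,r',n'}\le1\quad(i=0,1,2),\qquad\sup_K|W|\ge e^{-a},
\]
where $W:=\det(\eta_i,\partial_{z_1}\eta_i,\partial_{z_2}\eta_i)_{i=0,1,2}$ is the Wronskian.
\end{definition}

A frame lets us reproduce the growth of $\varphi$ on a scale determined by $a$, which may be much smaller than $g$.

\begin{lemma}\label{encode}
Suppose there is a frame of cost $a$ on $(r',n')$, where $N\le n'\le2N$ and $N^{c_1}\le a\le\kappa^7N$.
Put $m:=\kappa^{-7}a$.
Then there are an entire function $\eta$, a number $s'\in\{1,9\}$, and a point $x\in B_{r-3\kappa/4}$ such that the operator $TF:=(F\circ f)J_1^{s'}$ satisfies
\begin{align}
\sup_{B_{r'-2/N}}|T^j\eta|&\le\exp\big(m(g_r(j)/g-1)\big)\le1&&\text{for all }j\le n',\label{up}\\
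|T^n\eta(x)|&\ge\exp\big(m(g_{r-\kappa}(N)/g-1-2\kappa)\big)&&\text{for some }n\le N.\label{low}
\end{align}
\end{lemma}

\begin{proof}
Choose $n\le N$ and $x_0\in\overline{B}_{r-\kappa}$ with $\varphi(f^n(x_0))=g_{r-\kappa}(N)$.
The function $\varphi\circ f^n$ is psh and takes values in $[0,g]$ on $B_r$.
By the submean inequality, the set
\[
X:=\{x\in B(x_0,\kappa/4):\varphi(f^n(x))\ge g_{r-\kappa}(N)-\kappa g\}
\]
fills at least a proportion $\kappa$ of this ball.
So its volume is at least $c\kappa^5$.

Consider the psh function $v:=\log|W\circ f^n|+(3s+1)\log|J_n|$.
Let $x\in B_{r'-1/N}$ with $J_n(x)\ne0$, and choose a branch of $\log J_n$ near $x$.
By (c), there is a holomorphic $u$ on $B(x,1/N)$ with $u(x)=J_n(x)^s$ and $\int|u|^2|J_n|^{-2s}\le CN^{-4}$.
Hence $\int|u\cdot(\eta_i\circ f^n)|^2\le CN^{-4}$.
The values and first derivatives of these three functions at $x$ form a matrix with entries at most $CN$, whose determinant has modulus $e^{v(x)}$.
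It follows that $v\le C\log N$ on $B_{r'-1/N}$.
On the other hand, $\sup_Kv\ge-a-C$.
By (a), $\int_{B_{r'-1/N}}|v|\le Ca$.

By this bound, \eqref{ell}, and Chebyshev's inequality, there is $x\in X$ with
\[
v(x)\ge-C\kappa^{-5}a,\qquad\ell_n(x)\le C\kappa^{-5}N\le N^2/5 .
\]
By \eqref{inj}, $f^n$ is injective on $B(x,e^{-2N^2})$.
Apply Cramer's rule to the matrix above, and note that $uJ_n^{-s}=1+O(|w|)$.
We obtain linear combinations $F_0,F_1,F_2$ of the $\eta_i$ that satisfy the hypotheses of Lemma \ref{L2} with $\mu=1$ and $b=C\kappa^{-5}a$.

Use that lemma with $q=1$, taking $\nu=4$ if $s=0$ and $\nu=8/s$ otherwise.
Then $s'\in\{1,9\}$ and $N^Ce^{\nu b}\le e^{\kappa m}$.
Multiplying the resulting function by $\exp\big(m(\varphi(f^n(x))/g-1-\kappa)\big)$ gives \eqref{up} and \eqref{low}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The functions $e^{-g}(1,h_1,h_2)$, with $s=0$, form a frame on $(r,2N)$ of cost $a_0:=\max(3g+C,N^{c_1})$.
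By the choice of $L$, we have $a_0\le\kappa^{11+100\tau}N$.

Suppose we have a frame of cost $a\in[N^{c_1},a_0]$ on $(r',n')$.
Take $\eta,s',T,x,n$ from Lemma \ref{encode}, and put
\[
m:=\kappa^{-7}a,\qquad b:=\kappa^{-9}a,\qquad\mu:=\lceil\kappa^{-10}\rceil .
\]
Then $N^{c_1}\le b\le N$ and $\mu\le N^{c_2}$.
The function
\[
u:=(\eta\circ\Psi)(\Jac\Psi)^{s'}=\sum_\alpha u_\alpha\zeta^\alpha
\]
is bounded by a constant on $\Delta_3$.
In this representation $T$ acts by $u\mapsto(\lambda_1\lambda_2)^{s'}u\circ\Lambda$.
That is, it multiplies $u_\alpha$ by the unimodular number $z_\alpha:=(\lambda_1\lambda_2)^{s'}\lambda^\alpha$.
Let $S:=\{\alpha:|u_\alpha|\ge e^{-b}\}$.
Since $|u_\alpha|\le C3^{-|\alpha|}$,
\begin{equation}\label{tail}
S\subset\{|\alpha|\le b\},\qquad\sum_{\alpha\notin S}|u_\alpha|\le Cb^2e^{-b}.
\end{equation}

{\em Step 1: lowering the cost.}
Suppose that $a>2N^{c_1}$ and that no nonzero real polynomial of degree at most $\mu$ vanishes on $S$.
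Let $\zeta_0$ be given by Lemma \ref{jets}, and put $y:=\Psi(\zeta_0)\in K$.
Apply that lemma to $p=(\Jac\Psi)^{s'}$ and to $p=(\Psi_i-y_i)^\mu(\Jac\Psi)^{s'}$ for $i=1,2$.
We get combinations $F_0,F_1,F_2$ of the $T^j\eta$, $j\le\sqrt N$, with $F_0(y)=1$ and $F_i=(z_i-y_i)^\mu+O(|z-y|^{\mu+1})$ for $i=1,2$.
By \eqref{up}, all three satisfy
\[
\|F_i\|_{s',\,r'-2/N,\,n'-\sqrt N}\le e^{4b}.
\]
Now use Lemma \ref{L2} at $y$, with its parameters $(n,m,\nu,b)$ equal to $(0,0,4,4b/\mu)$.
It gives three functions whose Wronskian at $y$ is $1$.
Their norms, with exponent $1+4s'/\mu\in[1,2]$, are at most $N^Ce^{16b/\mu}$.
After normalization they form a frame on $(r'-4/N,\,n'-\sqrt N)$ of cost
\[
48b/\mu+C\log N\le48\kappa a+C\log N\le a/2 .
\]

We replace $a$ by $a/2$ and start again.
This can happen at most $\log_2N$ times.
So all radii that occur are at least $r-\kappa/4$, and all time bounds are at least $N$.
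We arrive at data for which one of the following holds:
\begin{enumerate}
\item[(i)] a nonzero real polynomial of degree at most $\mu$ vanishes on $S$;
\item[(ii)] $a\le2N^{c_1}$, and hence $b\le N^{2c_1}$.
\end{enumerate}

{\em Step 2: replacing a long orbit by a short one.}
Put $\rho:=\kappa^{50\tau}$ in case (i), and $\rho:=\frac12\gamma(2b)^{-\tau}$ otherwise.
For $\alpha\in S$, let $A_\alpha:=\{\beta\in S\setminus\{\alpha\}:|z_\beta-z_\alpha|\le\rho\}$.
In case (i), Lemma \ref{div} gives
\[
\sum_{\beta\in A_\alpha}\log\frac2{|z_\beta-z_\alpha|}\le C\mu^2b\kappa^{25}\le\kappa^3b=\kappa m .
\]
Otherwise $A_\alpha$ is empty, by \eqref{dioph}.
Define
\[
q_\alpha(z):=\Big(\frac{1+z/z_\alpha}2\Big)^{\lceil16b/\rho^2\rceil}\prod_{\beta\in A_\alpha}\frac{z-z_\beta}{z_\alpha-z_\beta},
\qquad q:=\sum_{\alpha\in S}z_\alpha^n\,q_\alpha .
\]
Then $q_\alpha(z_\alpha)=1$ and $\|q_\alpha\|_1\le e^{\kappa m}$.
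On the unit circle, $|(1+z/z_\alpha)/2|^2=1-|z-z_\alpha|^2/4$.
Thus $|q_\alpha(z_\beta)|\le e^{-b}$ for all $\beta\in S\setminus\{\alpha\}$.
Consequently,
\[
\|q\|_1\le Cb^2e^{\kappa m},\qquad|q(z_\beta)-z_\beta^n|\le Cb^2e^{-b}\quad(\beta\in S).
\]
The degree of $q$ is at most $18b/\rho^2$.
This is at most $18\kappa^2N$ in case (i), and at most $CN^{3/10}$ otherwise.
So $\deg q\le\kappa N$.

Consider the entire function $F:=T^n\eta-q(T)\eta$.
By \eqref{tail}, $|F|\le Cb^4e^{\kappa m-b}\le e^{-b/2}$ on $\Psi(\Delta_1)$, which contains a fixed ball about $0$.
By \eqref{up}, $|F|\le e^m$ on $B_{r-\kappa/4}$.
Since $x\in B_{r-3\kappa/4}$ and $b=\kappa^{-2}m$, the three circles theorem gives
\[
|F(x)|\le e^{m-c\kappa b}\le e^{-3m}.
\]
Using \eqref{up} for $j\le\kappa N$, we conclude that
\[
|T^n\eta(x)|\le e^{-3m}+Cb^2e^{\kappa m}e^{m(g_r(\kappa N)/g-1)}\le e^{m(g_r(\kappa N)/g-1+3\kappa)} .
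\]
Comparison with \eqref{low} gives $g_{r-\kappa}(N)\le g_r(\kappa N)+5\kappa g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polylog}]
Fix $R\ge3$ and a small $\varepsilon_0>0$.
By \eqref{subexp}, there is $N_0\ge1/\varepsilon_0$ such that $g_R(n)\le\varepsilon_0n$ for $n\ge N_0$.
Starting from $r_0:=R$, define
\[
\theta_j:=(2\varepsilon_j)^{1/L},\qquad r_{j+1}:=r_j-\theta_j,\qquad\varepsilon_{j+1}:=11\theta_j\varepsilon_j,\qquad N_{j+1}:=2N_j/\theta_j .
\]
If $\varepsilon_0$ is small enough, then $\varepsilon_{j+1}\le\varepsilon_j^{1+1/(2L)}$, all $\theta_j$ are less than $\kappa_0$, and $\sum\theta_j\le1$.
Proposition \ref{key}, with $\kappa=\theta_j$ and $N=\lfloor n\rfloor$, shows by induction that $g_{r_j}(n)\le\varepsilon_jn$ for all $n\ge N_j$.

We have $\varepsilon_jN_j=22^j\varepsilon_0N_0$.
In particular $N_j\ge1/\varepsilon_j$ grows doubly exponentially.
Hence, for $N_j\le n\le N_{j+1}$,
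\[
g_{R-1}(n)\le\varepsilon_{j+1}N_{j+1}=22^{j+1}\varepsilon_0N_0\le C(\log n)^C.\qedhere
\]
\end{proof}

\section{Function spaces preserved by nonlinear maps}\label{sec:ex}
This section collects invariant spaces that show what the hypotheses of Theorem \ref{main} are needed for.
We write $(z,w)$ for the coordinates of $\C^2$.

\subsection{Linearizable maps}\label{ex:lin}
Let $f=\Psi\circ A\circ\Psi^{-1}$, with $A$ linear and $\Psi\in{\rm Aut}(\C^2)$.
The components of $\Psi^{-1}$ span a nondegenerate invariant space.
If $\|A\|\le1$, then $C_A$ is bounded on the Fock space $F^2$ \cite{CMS}.
So $C_f$ is also bounded on $\{u\circ\Psi^{-1}:u\in F^2\}$, a reproducing kernel Hilbert space that is dense in $\mathcal{A}(\C^2)$.

\subsection{The arithmetic condition}
The following example uses lacunary series and near resonances, as in the work of Berteloot and Cheraghi \cite{BC} on Siegel domains of automorphisms.
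Take a multiplicatively independent pair $\lambda\in\T^2$ such that $|\lambda_1^k-\lambda_2|^{1/k}\to0$ along an infinite set $I$ of integers $k\ge2$.
Such pairs form a residual subset of $\T^2$.
Put
\[
a(z):=\sum_{k\in I}(\lambda_1^k-\lambda_2)z^k,\qquad f(z,w):=(\lambda_1z,\ \lambda_2w+a(z)).
\]
Let $d_k:=|\lambda_1^k-\lambda_2|^{1/2}$ for $k\in I$, and $d_k:=1/k!$ otherwise.
The series $\sum u_kz^k$ with $\sum|u_k/d_k|^2<\infty$ form a rotation invariant Hilbert space $E$ of entire functions, which contains $a$ and $z$.
Thus $C_f$ is bounded on the nondegenerate space $E\oplus\C w$.
The linearizing coordinates of $f$ are unique up to scalar factors, and they are $(z,\ w-\sum_{k\in I}z^k)$.
They are not entire, so the automorphism $f$ is not globally linearizable.
Its iterates grow at most linearly on compact sets.
Hence both Theorem \ref{main} and Theorem \ref{dyn} fail if \eqref{dioph} is weakened to multiplicative independence.

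\subsection{Invertibility and nondegeneracy}
Let $\lambda$ be Diophantine with $|\lambda_1|<1$, and let $f(z,w):=(\lambda_1z,\ \lambda_2(1+z)w)$.
The entire eigenfunctions $z$ and $w\prod_{n\ge0}(1+\lambda_1^nz)$ span a nondegenerate invariant space, but $f$ is not injective.
So Theorem \ref{main} does not extend to all entire maps with arbitrary Diophantine multipliers.

Finally, the map $(\lambda_1z,\ \lambda_2w+w^2)$, with $\lambda\in\T^2$ Diophantine, preserves the Fock space in the single variable $z$.
So nondegeneracy cannot be replaced by infinite dimensionality.

\section{Bounded composition operators for the complex affine plane}\label{sec:plane}
We first extend the local eigenfunctions to $\C^2$, and then use two of them to build the global conjugacy.
The multipliers may now have any modulus.

\subsection{Entire eigenfunctions}
\begin{proposition}\label{ext}
Let $f$ be entire with a Diophantine fixed point, and let $h$ satisfy \eqref{G}.
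Let $u$ be a component of $h$, and write $u\circ\Psi=\sum u_\beta\zeta^\beta$.
If $u_\alpha\ne0$, then $\sigma^\alpha$ extends to an entire function.
\end{proposition}

\begin{proof}
For a polynomial $q$, the entire function $q(C_f)u$ satisfies
\[
(q(C_f)u)\circ\Psi=\sum_\beta q(\lambda^\beta)u_\beta\zeta^\beta .
\]
We construct polynomials $q_k$ such that $e_k:=q_k(C_f)u$ tends to $u_\alpha\sigma^\alpha$ near $0$ and converges on every ball.
Constants may depend on $\alpha$.

Suppose first that $|\lambda_1|=|\lambda_2|=1$.
Take $q_k(z):=((1+z/\lambda^\alpha)/2)^k$.
On $\Psi(\Delta_1)$, condition \eqref{dioph} gives
\[
|e_k-u_\alpha\sigma^\alpha|\le C\sum_{\beta\ne\alpha}3^{-|\beta|}e^{-ck|\beta-\alpha|^{-2\tau}}\le C\exp(-ck^{1/(2\tau+1)}).
\]
On each ball, $|e_k|\le\exp(C(\log k)^C)$ by Theorem \ref{polylog}.
By the three circles theorem, $\sum(e_{k+1}-e_k)$ converges uniformly on every ball.

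Suppose next that $(|\lambda_1|,|\lambda_2|)\ne(1,1)$.
Cauchy's estimate for $u\circ f^n\circ\Psi$, with $n\to\infty$, shows that $|\lambda^\beta|\le M$ whenever $u_\beta\ne0$.
The sets
\[
A_k:=\{\beta\in\Z_{\ge0}^2:0<|\beta-\alpha|\le k,\ |\lambda^\alpha|/2\le|\lambda^\beta|\le M\}
\]
lie in a fixed strip of $\R^2$.
Hence $\#A_k\le Ck$, and Lemma \ref{div} applies to $A_k-\alpha$ with $E=C$ and $\rho=1/2$.
It follows that the polynomial
\[
p_k(z):=\prod_{\beta\in A_k}\frac{z-\lambda^\beta}{\lambda^\alpha-\lambda^\beta}
\]
satisfies $\|p_k\|_1\le C^k$, and that $|p_k|\le C_1^k$ on $\{|z|\le M\}$.
Fix an integer $l\ge1$ with $2^l\ge2C_1$, and put $q_k(z):=(z/\lambda^\alpha)^{lk}p_k(z)$.

We have $q_k(\lambda^\alpha)=1$.
If $u_\beta\ne0$, then $|q_k(\lambda^\beta)|\le2^{-k}$ for $0<|\beta-\alpha|\le k$, and $|q_k(\lambda^\beta)|\le C_2^k$ in all cases.
Therefore $|e_k-u_\alpha\sigma^\alpha|\le C2^{-k}$ on a sufficiently small fixed ball about $0$.
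By \eqref{G}, $|e_k|\le C_rC_3^k$ on $B_r$, where $C_3$ does not depend on $r$.
The three circles theorem, with a large outer radius, shows that $e_{k+1}-e_k$ decays geometrically on any given ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eigen}]
Let $u\in V$ be nonconstant, and take $h_1,h_2\in V$ with ${\rm d}h_1\wedge{\rm d}h_2\not\equiv0$.
One of the maps $(u,h_1)$ and $(u,h_2)$ satisfies \eqref{G}, so Proposition \ref{ext} applies.
\end{proof}

\subsection{Global conjugacy}
\begin{proposition}\label{conj}
Let $f$ be entire with a Diophantine fixed point, and let $h$ satisfy \eqref{G}.
Suppose that $f$ is an automorphism or that $|\lambda_1|=|\lambda_2|=1$.
Then $\Psi$ extends to an automorphism of $\C^2$.
\end{proposition}

\begin{proof}
Since $\Jac h\not\equiv0$, the exponents that occur in $h_1\circ\Psi$ and $h_2\circ\Psi$ do not all lie on one line through $0$.
By Proposition \ref{ext}, there are linearly independent $\alpha,\beta\in\Z^2_{\ge0}$ and an entire map $\Pi=(\Pi_1,\Pi_2)$ such that
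\[
\Pi\circ\Psi=\pi,\qquad\pi(\zeta):=(\zeta^\alpha,\zeta^\beta).
\]
The map $\pi$ is a finite covering of $(\C^*)^2$.
Let $\Omega$ be the domain of convergence of the Taylor series of $\Psi$, and put $\Omega^*:=\Omega\cap(\C^*)^2$.
In logarithmic coordinates, $\Omega^*$ is a tube $\mathcal T$ over a convex open set containing a translate of the negative quadrant.
The relation $\Psi\circ\Lambda=f\circ\Psi$ and either hypothesis give $\Lambda\Omega=\Omega$.

{\em Step 1: $\Psi$ does not extend across any point of $\partial\mathcal T$.}
Let $E\subset\partial\mathcal T$ be the set of points across which $\Psi\circ\exp$ extends holomorphically.
It is relatively open.
It is stable under translation by $2\pi i\Z^2$ and by $\log\lambda$, and also by $-\log\lambda$ if $f$ is an automorphism.
Suppose $E\ne\emptyset$.
It is enough to show that $E$ contains a whole fiber $x+i\R^2$.
Then $\Psi$ extends to a Reinhardt neighborhood of a boundary torus, where its Laurent series must be its Taylor series.
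This contradicts the definition of $\Omega$.

If $|\lambda_1|=|\lambda_2|=1$, then $E$ contains a fiber by \eqref{dense}.
Otherwise, the base of $\mathcal T$ is invariant under $\pm\xi$, where $\xi:={\rm Re}\log\lambda\ne0$.
So it is a half-plane $\{a\cdot x<c\}$ with $a\cdot\xi=0$.
In suitable affine coordinates, $\mathcal T=\{{\rm Re}\,s<0\}\times\C$, where the second factor is $\C\xi$.

Expand $\Psi\circ\exp$ in powers of $s-s_0$, with ${\rm Re}\,s_0<0$, and let $\rho(t)$ be the radius of convergence at $t\in\C$.
The upper regularization of $-\log\rho$ is subharmonic and bounded above on $\C$, hence constant.
If $(iy,t_0)\in E$ and $s_0=iy-\delta$ with $\delta>0$ small, then $\rho\ge2\delta$ near $t_0$, and so everywhere.
By Hartogs' lemma the convergence is locally uniform.
Thus $E$ is invariant under $\C\xi$.

The quotient $\partial\mathcal T/\C\xi$ is a real line.
The image of $E$ in it is open, and invariant under the group generated by $2\pi a_1$, $2\pi a_2$, and $a\cdot{\rm Im}\log\lambda$.
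If this group were discrete, we could rescale $a$ so that $a\in\Z^2$ and $\lambda^a=1$, contrary to \eqref{dioph}.
So it is dense, and $E=\partial\mathcal T$.
This completes Step 1.

{\em Step 2: $\Psi$ is entire.}
Let $Z:=\{\Pi_1\Pi_2\Jac\Pi=0\}$.
Since $\Pi\circ\Psi=\pi$, the map $\Psi$ is locally biholomorphic on $\Omega^*$, and $\Psi(\Omega^*)$ is an open subset of $\C^2\setminus Z$.
We claim that it is also closed there.

Let $\Psi(\zeta_j)\to x\notin Z$.
Since $\pi(\zeta_j)\to\Pi(x)\in(\C^*)^2$, we may assume that $\zeta_j\to\zeta\in(\C^*)^2$.
Let $\Pi_x^{-1}$ be the local inverse of $\Pi$ at $x$.
The map $\Pi_x^{-1}\circ\pi$ is holomorphic near $\zeta$, and it equals $\Psi$ near $\zeta_j$ for large $j$.
As $\mathcal T$ is convex, it extends $\Psi$ to a neighborhood of $\zeta$.
By Step 1, $\zeta\in\Omega^*$, and $x=\Psi(\zeta)$.
This proves the claim, so $\Psi(\Omega^*)=\C^2\setminus Z$.

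If $\Omega\ne\C^2$, some nonzero real combination of $\log|\zeta_1|$ and $\log|\zeta_2|$ is bounded above on $\Omega^*$.
Then some nonconstant real combination of $\log|\Pi_1|$ and $\log|\Pi_2|$ is bounded above on $\C^2\setminus Z$.
It extends across $Z$ to a psh function bounded above on $\C^2$, which is impossible.
Hence $\Omega=\C^2$.

{\em Step 3: $\Psi$ is bijective.}
Suppose $\Psi(\zeta)=\Psi(\zeta')=x$ with $\zeta,\zeta'\in(\C^*)^2$.
Then $\zeta'=t\zeta$ for a diagonal matrix $t$ with $\pi\circ t=\pi$.
Near $\zeta$, both $\Psi$ and $\Psi\circ t$ equal $\Pi_x^{-1}\circ\pi$.
So $\Psi\circ t=\Psi$ everywhere, and differentiating at $0$ gives $t=I$.
The zero set of $\Jac\Psi$ is contained in the coordinate axes, so it is a union of axes.
It misses $0$, and is therefore empty.
Being locally biholomorphic and injective on a dense open set, $\Psi$ is injective.

Its inverse $\sigma$ is holomorphic on $\Psi(\C^2)\supset\C^2\setminus Z$.
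A positive power of each $\sigma_j$ is a Laurent monomial in $\Pi_1,\Pi_2$.
By Riemann's extension theorem, $\sigma_j$ is meromorphic on $\C^2$.
Suppose its polar set is nonempty, and write it as $\{q=0\}$ with $q$ entire.
Then $q$ has no zero on the simply connected domain $\Psi(\C^2)$, so it has a logarithm there.
But $\C^2\setminus Z$ contains a small circle along which $q$ has positive winding number.
This contradiction shows that $\sigma$ is entire.
The identity theorem gives $\Psi\circ\sigma={\rm id}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Section \ref{ex:lin} shows that (2) implies (1).
Assume (1), and let $f^k(p)=p$ with multipliers $\lambda$.
Then \eqref{G} holds for $f^k$.
By Proposition \ref{conj}, $\Psi^{-1}\circ f^k\circ\Psi=\Lambda$ for some $\Psi\in{\rm Aut}(\C^2)$.
The entire map $\Psi^{-1}\circ f\circ\Psi$ commutes with $\Lambda$.
So its $j$-th component contains only monomials $\zeta^\beta$ with $\lambda^\beta=\lambda_j$.
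By \eqref{dioph}, the only such monomial is $\zeta_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dyn}]
The upper limit in the statement is non-decreasing in $r$.
If it is bounded above as $r\to\infty$, then \eqref{G} holds with $h={\rm id}$ and some $M$.
Proposition \ref{conj} then gives the conjugacy.
\end{proof}

Our results say nothing about maps without a Diophantine periodic point, and we have not determined the optimal arithmetic condition.
We also do not know whether Theorem \ref{dyn} holds in $\C^d$ for $d\ge3$.
The obstacle is Step 2 in the proof of Proposition \ref{key}.
A hypersurface of low degree may contain about $b^{d-1}$ lattice points of size at most $b$, which is too many to separate with $\kappa N$ iterates.

It remains to prove the matrix inequality used in Lemma \ref{jets}.

\begin{lemma}\label{matrix}
Let $\Sigma={\rm diag}(s_1,\dots,s_D)$ with $s_1\ge\dots\ge s_D>0$.
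Let $U_1,\dots,U_t$ be unitary matrices with $\|\Sigma U_j\Sigma^{-1}\|\le E$, where $E\ge1$.
Then
\[
\|\Sigma U_j\cdots U_1\Sigma^{-1}\|\le e\,(tD^2E)^D\qquad(1\le j\le t).
\]
\end{lemma}

\begin{proof}
Put $Q:=tD^2E$.
Define $\Sigma'={\rm diag}(s_i')$ by $s_1':=s_1$ and $s_i'/s_{i+1}':=\max(1,s_i/(Qs_{i+1}))$.
Then $\Sigma\le\Sigma'\le Q^D\Sigma$.
Say that there is a cut between $i$ and $i+1$ if $s_i>Qs_{i+1}$.

Let $U=(u_{il})$ be one of the $U_j$, so that $|u_{il}|\le Es_l/s_i$.
The $(i,l)$ entry of $\Sigma'U\Sigma'^{-1}-U$ is $(s_i'/s_l'-1)u_{il}$.
It vanishes unless a cut separates $i$ and $l$.
If $i<l$ are separated by a cut, then $1\le s_i'/s_l'\le s_i/(Qs_l)$.
So both this entry and $u_{il}$ have modulus at most $E/Q$.
Since $U$ is unitary, its two off-diagonal blocks at any cut have the same Hilbert--Schmidt norm.
Hence, if $i>l$ are separated by a cut, the entry has modulus at most $|u_{il}|\le DE/Q$.

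It follows that $\|\Sigma'U\Sigma'^{-1}\|\le1+D^2E/Q=1+1/t$.
A product of at most $t$ such matrices has norm at most $e$, and passing from $\Sigma'$ back to $\Sigma$ costs a factor of at most $Q^D$.
\end{proof}

\end{document}
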